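\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A moving frame proof of the weak Darboux correspondence]{A moving frame proof of the correspondence between isometric immersions and weak Darboux solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Hirsch and Inauen showed that for $\theta>1/2$ the weak solutions of the Darboux equation are the height functions of $C^{1,\theta}$ isometric immersions into $\R^3$. We give a short proof which uses no conformal coordinates, no elliptic theory and no products of distributions. The main observation is that the H\"older metric $g-du^2$ has an explicit orthonormal coframe whose connection form is continuous. The immersion is then obtained by applying the Poincar\'e lemma twice. We also prove the H\"older estimate up to the boundary, and show that on irregular domains it has to be stated with the inner distance.
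\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a $C^2$ Riemannian metric on a domain $\Omega\subset\R^2$, with Gaussian curvature $K_g$ and area form $dV_g$. Every height function $u=\br\cdot\mathbf e$, $\mathbf e\in\mathbb S^2$, of a smooth isometric immersion $\br:\Omega\to\R^3$ satisfies the Darboux equation
\begin{equation}\label{e:darboux}
\det\nabla_g^2u=K_g(1-|du|_g^2),
\end{equation}
where $\nabla^2_gu$ is the Hessian, regarded as a $(1,1)$-tensor. When $|du|_g<1$, the equation says that the metric $g-du^2$ is flat. On a simply connected domain one can then write $g-du^2=|d\phi|^2$ with $\phi:\Omega\to\R^2$, and $(\phi,u)$ is an isometric immersion; see \cite{HH}.

For $C^{1,\theta}$ immersions the role of curvature depends on $\theta$. The flexibility found by Nash and Kuiper \cite{Nash,Kuiper} persists for small exponents (see \cite{CDS,Inauen}), whereas positively curved spheres are rigid for $\theta>2/3$ by work of Borisov (see \cite{CDS}). For $\theta>1/2$ the Levi-Civita connection is still the one induced by the ambient space \cite{DI}. In this last range, Cao, Hirsch and Inauen \cite{CHI} gave a meaning to \eqref{e:darboux} and extended the correspondence above. Their proof develops a distributional curvature for H\"older metrics in conformal charts. It relies on the solution of the Beltrami equation, on Schauder estimates for the stability of the charts, and on a product estimate in Besov spaces. The purpose of this note is to give a proof that needs none of these tools.

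For $v\in C^2$ with $|dv|_g<1$, put
\begin{equation}\label{e:K}
\cK(v)=\left(\frac{K_g}{(1-|dv|_g^2)^{1/2}}-\frac{\det\nabla^2_gv}{(1-|dv|_g^2)^{3/2}}\right)dV_g .
\end{equation}
Weak solutions are defined by extending $\cK$ continuously. Throughout the paper, $1/2<\theta\le1$.

\begin{definition}\label{d:weak}
Let $u\in C^{1,\theta}_{loc}(\Omega)$ satisfy $|du|_g<1$ in $\Omega$. We denote by $\cK(u)$ the distributional limit of $\cK(v_k)$, where $v_k$ are any $C^2$ functions converging to $u$ in $C^{1,\theta'}_{loc}(\Omega)$ for some $\theta'\in(1/2,\theta]$. We call $u$ a \emph{weak solution} of \eqref{e:darboux} if $\cK(u)=0$.
\end{definition}

This is the notion of \cite[Definition 1.1 and Proposition 3.1]{CHI}. That the limit exists and does not depend on the sequence will come out of our proof.

\begin{theorem}[{cf. \cite[Theorem 1.1]{CHI}}]\label{t:main}
Let $\Omega\subset\R^2$ be a bounded, simply connected domain and let $g$ be a $C^2$ metric on $\bar\Omega$.
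\begin{itemize}
\item[(1)] Let $\br\in C^{1,\theta}(\bar\Omega;\R^3)$ be an isometric immersion of $(\Omega,g)$ and let $\mathbf e\in\mathbb S^2$. If $u=\br\cdot\mathbf e$ has $|du|_g<1$, then $u$ is a weak solution of \eqref{e:darboux}.
\item[(2)] Let $u\in C^{1,\theta}(\bar\Omega)$ be a weak solution of \eqref{e:darboux}. Then there is $\phi\in C^{1,\theta}_{loc}(\Omega;\R^2)$, unique up to isometries of $\R^2$, for which $(\phi,u)$ is an isometric immersion of $(\Omega,g)$. If $|du|_g<1$ on $\bar\Omega$, then
\begin{equation}\label{e:boundary}
|D\phi(x)-D\phi(y)|\le C\,d_\Omega(x,y)^\theta\qquad\text{for all }x,y\in\Omega,
\end{equation}
where $d_\Omega(x,y)$ is the infimum of the Euclidean lengths of curves from $x$ to $y$ in $\Omega$. In particular, $\phi\in C^{1,\theta}(\bar\Omega;\R^2)$ if moreover $d_\Omega(x,y)\le C|x-y|$, as is the case on every Lipschitz domain.
\end{itemize}
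\end{theorem}

\begin{remark}\label{r:boundary}
The statement differs from the one in \cite{CHI} only at the boundary, and the difference is forced. There, $\phi\in C^{1,\theta}(\bar\Omega;\R^2)$ is asserted with no condition on $\partial\Omega$. Read literally, this fails on a slit annulus, even for smooth $g$ and $u=0$. Estimate \eqref{e:boundary} is a form of the assertion that holds on every domain. The condition $|du|_g<1$ on $\bar\Omega$ is the one under which the weak equation is defined in \cite[Proposition 3.1]{CHI}, and \eqref{e:boundary} can fail without it. Both examples are given in Appendix \ref{a:examples}.
\end{remark}

The proof rests on one observation. Let $u_t$ be the mollification of $u$ at scale $t$. The metric $g-du_t^2$ has an explicit coframe, whose connection form may grow like $t^{\theta-1}$. However, the $t$-derivative of the singular part of this form is exact, up to an error $O(t^{2\theta-2})$. A rotation of the coframe removes the exact term, and the error is integrable at $t=0$ because $\theta>1/2$. In the limit, $g-du^2$ has a H\"older coframe $\zeta$ with a \emph{continuous} connection form $\gamma$, and $d\gamma=\cK(u)$. If $\cK(u)=0$, it remains to solve $d\lambda=\gamma$ and then $d\phi=e^{-i\lambda}\zeta$, exactly as for a smooth flat metric.

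Several ingredients have precedents. The closest work in method is that of Newell and Nguyen \cite{NN}. Extending results of Giron \cite{Giron}, they prove Cartan's equations for $C^0\cap H^{1/2}$ coframes of a smooth metric by lifting the angle between two coframes, as we do for part (1). Their connection forms are distributions, and they do not treat the Darboux equation. Improving a frame by a rotation is familiar from H\'elein's Coulomb frames \cite{Helein}. The use of the mollification scale as an extra variable comes from the theory of Jacobians \cite{BN} and also appears in \cite[Appendix A]{CHI}. Writing the Hessian term through the differential of a pulled-back $1$-form is the idea of \cite[Lemma 3.3]{CHI}. Finally, the remainder estimate in Section \ref{s:flat} is a variant of the commutator estimate of \cite{CET,CDS}, and Appendix \ref{a:boundary} reproves a case of Young's inequality \cite{Young}. None of these results is assumed below.

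Section \ref{s:prelim} fixes notation. The coframe $\zeta$ is constructed in Section \ref{s:weak}, and the flatness criterion for such coframes is proved in Section \ref{s:flat}. Section \ref{s:proof} deduces the theorem, with the boundary estimate deferred to Appendix \ref{a:boundary}.

\section{Preliminaries}\label{s:prelim}

\subsection{Coframes}
We identify the target $\R^2$ with $\C$. A \emph{coframe} for a continuous metric $h$ is a continuous complex $1$-form $\zeta=\zeta^1+i\zeta^2$ with $|\zeta|^2:=(\zeta^1)^2+(\zeta^2)^2=h$. A continuous real $1$-form $\gamma$ is its \emph{connection form} if
\[
d\zeta=i\gamma\wedge\zeta
\]
in the sense of distributions. In that case, for real $\mu\in C^1$, the coframe $e^{i\mu}\zeta$ has connection form $\gamma+d\mu$.

The Gram--Schmidt process gives a $C^2$ coframe $\omega$ for $g$ with $\omega^1\wedge\omega^2=dV_g$, which we fix. Its connection form $\alpha$ is $C^1$. To a function $v$ we associate $p=p_1+ip_2$ by $dv=p_1\omega^1+p_2\omega^2$, so that $|p|=|dv|_g$. If $v\in C^2$, the covariant derivative of its gradient has components $dp_1+p_2\alpha$ and $dp_2-p_1\alpha$. Together with Cartan's structure equation for $g$, this gives
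\begin{equation}\label{e:cartan}
d\alpha=K_g\,dV_g,\qquad (dp_1+p_2\alpha)\wedge(dp_2-p_1\alpha)=\det\nabla^2_gv\;dV_g .
\end{equation}

\subsection{Mollification}
Let $\Phi_t\ge0$ be a standard mollifier supported in the ball of radius $t$. Forms are mollified coefficientwise. The kernels $D\Phi_t$ and $\partial_t\Phi_t$ have mean zero and $L^1$ norm $C/t$. Hence, with $[f]_\theta$ denoting the H\"older seminorm,
\begin{equation}\label{e:moll}
|D(f*\Phi_t)|+|\partial_t(f*\Phi_t)|\le C[f]_\theta\,t^{\theta-1}.
\end{equation}
When we speak of local convergence of a sequence, its terms need only be defined on each compact set from some index on.

\subsection{The Poincar\'e lemma}
On a simply connected domain, a continuous $1$-form that is closed in the sense of distributions has a $C^1$ primitive. Indeed, on a disc one mollifies, integrates along radii and passes to the limit. These local primitives are unique up to constants, so they glue as usual.

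\section{Weak solutions and continuous connection forms}\label{s:weak}

The following proposition is the main step. It also justifies Definition \ref{d:weak}.

\begin{proposition}\label{p:frame}
Let $u\in C^{1,\theta}_{loc}(\Omega)$ satisfy $|du|_g<1$, and let $V\subset\subset\Omega$ be open. Then $g-du^2$ has a coframe $\zeta\in C^{0,\theta}_{loc}(V)$ with a continuous connection form $\gamma$. Moreover, $\cK(v_k)\to d\gamma$ on $V$ for every sequence $v_k$ as in Definition \ref{d:weak}. Thus $\cK(u)$ is well defined, and $\cK(u)=d\gamma$ on $V$.
\end{proposition}

We begin with the computation for smooth functions, which is the coframe version of \cite[Lemma 2.1.2]{HH}. On the open unit disc consider the smooth form
\[
\tau=\frac{y_1\,dy_2-y_2\,dy_1}{\sqrt{1-|y|^2}\,\big(1+\sqrt{1-|y|^2}\big)}.
\]
In polar coordinates $\tau=((1-\rho^2)^{-1/2}-1)\,d\varphi$, so $d\tau=(1-|y|^2)^{-3/2}dy_1\wedge dy_2$.

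\begin{lemma}\label{l:smooth}
Let $v$ be smooth with $|dv|_g<1$, and put $s=\sqrt{1-|p|^2}$,
\begin{equation}\label{e:eta}
\eta=\omega-\frac{p}{1+s}\,dv,\qquad \beta=\frac{\alpha}{s}-p^*\tau .
\end{equation}
Then $\eta$ is a coframe for $g-dv^2$ with connection form $\beta$, and $d\beta=\cK(v)$.
\end{lemma}

\begin{proof}
Let $w=p/(1+s)$, so that $\eta=\omega-w\,dv$ and $|w|^2=(1-s)/(1+s)$. The definition of $p$ reads
\begin{equation}\label{e:w}
\bar w\omega+w\bar\omega=(1+|w|^2)\,dv,\qquad\text{or equivalently}\qquad \bar w\eta+w\bar\eta=(1-|w|^2)\,dv .
\end{equation}
Hence $|\eta|^2=g-(1+|w|^2)dv^2+|w|^2dv^2=g-dv^2$.

Put $\xi=dw-iw\alpha$. Differentiating the first identity in \eqref{e:w}, with $d\omega=i\alpha\wedge\omega$ and $d|w|^2=\bar w\xi+w\bar\xi$, gives $\bar\xi\wedge\eta+\xi\wedge\bar\eta=0$. The second identity then yields
\[
(1-|w|^2)\,\xi\wedge dv=(\bar w\xi-w\bar\xi)\wedge\eta=2i\Im(\bar w\xi)\wedge\eta .
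\]
Therefore
\[
d\eta=i\alpha\wedge\eta-\xi\wedge dv=i\Big(\alpha-\frac{2\Im(\bar w\xi)}{1-|w|^2}\Big)\wedge\eta .
\]
The form in parentheses is
\[
\alpha-\frac{p_1dp_2-p_2dp_1-(1-s^2)\alpha}{s(1+s)}=\beta .
\]
Finally,
\[
d\beta=\frac{d\alpha}{s}-\frac{dp_1\wedge dp_2-(p_1dp_1+p_2dp_2)\wedge\alpha}{s^3},
\]
which equals $\cK(v)$ by \eqref{e:cartan}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frame}]
Let $u_t=u*\Phi_t$. Fix $0<T<\min\{1,\operatorname{dist}(V,\partial\Omega)\}$ so small that the supremum of $|du_t|_g$ over $V\times(0,T]$ is less than $1$. Let $p_t,s_t,\eta_t,\beta_t$ be the objects of Lemma \ref{l:smooth} for $v=u_t$. As $t\to0$, the first three converge uniformly on $V$ to the corresponding expressions $p_0,s_0,\eta_0\in C^{0,\theta}_{loc}$ formed from $u$. We write a dot for $\partial_t$ and keep $d$ for the differential in $x$. The function $p_t(x)$ is $C^2$ in $(x,t)$ for $t>0$, and \eqref{e:moll} applied to $Du$ gives
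\begin{equation}\label{e:p}
|dp_t|+|\dot p_t|\le Ct^{\theta-1}\qquad\text{on }V.
\end{equation}

Write $\tau=\sum_j\tau_j\,dy_j$ and set
\[
a_t=\sum_j\tau_j(p_t)\,\dot p_{t,j},\qquad b_t=s_t^{-3}\big(\dot p_{t,1}\,dp_{t,2}-\dot p_{t,2}\,dp_{t,1}\big).
\]
In the difference $\partial_t(p_t^*\tau)-da_t$ the second derivatives of $p_t$ cancel, and the formula for $d\tau$ shows that what remains is $b_t$. With \eqref{e:p}, we thus have
\begin{equation}\label{e:homotopy}
\partial_t(p_t^*\tau)=da_t+b_t,\qquad |a_t|\le Ct^{\theta-1},\qquad |b_t|\le Ct^{2\theta-2}.
\end{equation}
Now rotate $\eta_t$ by the angle $\mu_t=-\int_t^Ta_r\,dr$. By \eqref{e:eta} and \eqref{e:homotopy}, the connection form of $e^{i\mu_t}\eta_t$ is
\begin{equation}\label{e:gamma}
\gamma_t=\beta_t+d\mu_t=\frac{\alpha}{s_t}-p_T^*\tau+\int_t^Tb_r\,dr .
\end{equation}
Since $2\theta-2>-1$, both $\mu_t$ and $\gamma_t$ converge uniformly as $t\to0$, say to $\mu$ and $\gamma$. The equation defining the connection form is preserved under uniform limits. Hence $\zeta=e^{i\mu}\eta_0$ is a coframe for $g-du^2$ with the continuous connection form $\gamma$.

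Next, $|\mu-\mu_t|\le Ct^\theta$ and $|d\mu_t|=|\gamma_t-\beta_t|\le Ct^{\theta-1}$. For $x,y$ in a small disc in $V$, the choice $t=|x-y|$ gives $|\mu(x)-\mu(y)|\le C|x-y|^\theta$. So $\zeta\in C^{0,\theta}_{loc}(V)$.

Finally, $\cK(u_t)=d\beta_t=d\gamma_t\to d\gamma$ as distributions. Given a sequence $v_k$ as in Definition \ref{d:weak}, apply the construction to $v_k$, with the same $T$ for all large $k$, to get forms $\gamma^k$. As $v_k\in C^2$, we have $d\gamma^k=\lim_{t\to0}\cK(v_k*\Phi_t)=\cK(v_k)$. The corresponding integrands $b^k_r$ in \eqref{e:gamma} converge to $b_r$ uniformly on $V$ for each $r$, and are bounded by $Cr^{2\theta'-2}$. The other two terms converge uniformly as well. By dominated convergence $\gamma^k\to\gamma$ uniformly, and so $\cK(v_k)\to d\gamma$.
\end{proof}

\section{Continuous connection forms and flatness}\label{s:flat}

Once the connection form is continuous, flatness can be characterized as in the smooth case.

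\begin{proposition}\label{p:flat}
Let $V\subset\R^2$ be a simply connected domain, and let $\zeta\in C^{0,\theta}_{loc}(V)$ be a coframe for a metric $h$, with continuous connection form $\gamma$. Then $h=|d\phi|^2$ for some $\phi\in C^{1,\theta}_{loc}(V;\C)$ if and only if $d\gamma=0$. Every such $\phi$ satisfies, possibly after complex conjugation,
\begin{equation}\label{e:phi}
d\phi=e^{-i\lambda}\zeta,\qquad d\lambda=\gamma,
\end{equation}
for some real $\lambda\in C^1(V)$. In particular, $\phi$ is unique up to isometries of the plane.
\end{proposition}

\begin{proof}
If $d\gamma=0$, the Poincar\'e lemma gives a real $\lambda\in C^1(V)$ with $d\lambda=\gamma$. The coframe $e^{-i\lambda}\zeta\in C^{0,\theta}_{loc}(V)$ has connection form $0$, that is, it is closed. Any primitive $\phi$ of it has the required properties.

Conversely, let $h=|d\phi|^2$. The coframes $d\phi$ and $\zeta$ differ by a $C^{0,\theta}_{loc}$ map $V\to O(2)$. Since $V$ is simply connected, after conjugating $\phi$ if necessary we can write $d\phi=e^{-i\lambda}\zeta$ with a real $\lambda\in C^{0,\theta}_{loc}(V)$. Expanding the exponential, we obtain, locally uniformly in $x$,
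\[
e^{i\lambda(x)}d\phi(y)=\zeta(y)-i\big(\lambda(y)-\lambda(x)\big)\zeta(x)+O(|y-x|^{2\theta}).
\]
For fixed $x$, the left side is a closed form in $y$. Convolve in $y$ with $\Phi_t$, apply $d$, and evaluate at $y=x$. Since $\|D\Phi_t\|_{L^1}=C/t$, the result is
\[
0=\big((i\gamma\wedge\zeta)*\Phi_t\big)(x)-i\,d(\lambda*\Phi_t)(x)\wedge\zeta(x)+O(t^{2\theta-1}).
\]
As $\gamma\wedge\zeta$ is continuous and $\theta>1/2$, it follows that $\big(\gamma-d(\lambda*\Phi_t)\big)\wedge\zeta\to0$ locally uniformly. The first factor is real and $\zeta^1,\zeta^2$ form a continuous basis, so $d(\lambda*\Phi_t)\to\gamma$ locally uniformly. Thus $\lambda\in C^1(V)$ and $d\lambda=\gamma$, which gives \eqref{e:phi} and $d\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main} (1)}
After a rotation of $\R^3$ we have $\br=(\phi,u)$, and hence $g-du^2=|d\phi|^2$. On each disc $V\subset\subset\Omega$, Proposition \ref{p:frame} gives $\cK(u)=d\gamma$, and Proposition \ref{p:flat} gives $d\gamma=0$. \qed

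\subsection{Proof of Theorem \ref{t:main} (2)}
Since $\Omega$ is homeomorphic to a disc, it is an increasing union of simply connected domains $V_j\subset\subset\Omega$. On $V_j$, Proposition \ref{p:frame} gives a coframe for $g-du^2$ with $d\gamma=\cK(u)=0$. By Proposition \ref{p:flat}, $g-du^2=|d\phi_j|^2$ for some $\phi_j\in C^{1,\theta}_{loc}(V_j;\R^2)$. By uniqueness, we can successively compose with isometries of the plane so that $\phi_{j+1}$ extends $\phi_j$. The resulting map $\phi\in C^{1,\theta}_{loc}(\Omega;\R^2)$ satisfies $|d\phi|^2+du^2=g$ and is unique up to isometries.

Estimate \eqref{e:boundary} is proved in Appendix \ref{a:boundary}. Since $|d\phi|^2\le g$, the derivative $D\phi$ is bounded. So if $d_\Omega(x,y)\le C|x-y|$, then $\phi$ is Lipschitz, and \eqref{e:boundary} gives $\phi\in C^{1,\theta}(\bar\Omega;\R^2)$. \qed

\appendix

\section{Boundary regularity: A proof of \texorpdfstring{\eqref{e:boundary}}{(1.3)}}\label{a:boundary}

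Fix $\kappa$ with $\sup_\Omega|du|_g<\kappa<1$. Let $c:[0,\ell]\to\Omega$ be a smooth curve from $x$ to $y$, parametrized by Euclidean arc length. We show that $|D\phi(x)-D\phi(y)|\le C\ell^\theta$, where all constants in this appendix are independent of $c$. As $D\phi$ is bounded, we may assume $\ell\le1$.

Choose $V=V_j$ containing the curve, and keep the notation of Sections \ref{s:weak} and \ref{s:flat}. Up to conjugation, $d\phi=e^{-i(\lambda-\mu)}\eta_0$ on $V$. The coframe $\omega$, its dual frame, their first derivatives and $\alpha$ are bounded on $\Omega$. By \eqref{e:eta}, it follows that $|\eta_0|\le C$ and $|\eta_0(x)-\eta_0(y)|\le C\ell^\theta$. It remains to estimate the change of the angle, which by \eqref{e:gamma} and \eqref{e:phi} is
\[
(\lambda-\mu)(y)-(\lambda-\mu)(x)=\lim_{t\to0}\int_c(\gamma_t-d\mu_t)=\lim_{t\to0}\int_c\Big(\frac{\alpha}{s_t}-p_t^*\tau\Big).
\]
The first term contributes at most $C\ell$.

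For the second, fix a small $t$ and let $q=p_t\circ c$. Then $q$ is $C^1$ and $|q|\le\kappa$. Also $[q]_\theta\le C$ independently of $t$, because mollification does not increase $[Du]_\theta$. Extend $q$ continuously by constants to $\R$, and let $Q(\cdot,r)$ be its one-dimensional mollification at scale $r$. Then $|Q|\le\kappa$, and $|DQ|\le Cr^{\theta-1}$ by \eqref{e:moll}. Apply Stokes' theorem to $Q^*\tau$ on $[0,\ell]\times[\epsilon,\ell]$ and let $\epsilon\to0$. The top side, the vertical sides and the interior give, in this order,
\[
\Big|\int_0^\ell q^*\tau\Big|\le C\ell\cdot\ell^{\theta-1}+C\int_0^\ell r^{\theta-1}dr+C\ell\int_0^\ell r^{2\theta-2}dr\le C\ell^\theta .
\]
Taking the infimum over $c$ proves \eqref{e:boundary}. \qed

\section{Two examples}\label{a:examples}

We verify the claims of Remark \ref{r:boundary}. In both examples $u$ is a smooth solution of \eqref{e:darboux}. By Proposition \ref{p:flat}, the map $\phi$ shown is the only candidate, up to isometries of the plane.

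\subsection{An irregular domain}
Let $\Omega=\{z\in\C:1<|z|<2\}\setminus(-2,-1)$, $g=|z|\,|dz|^2$ and $u=0$. The domain is bounded and simply connected, and $g$ is smooth, positive and flat near $\bar\Omega$. Here $\phi=\frac23z^{3/2}$, with the principal branch. Its limits from the two sides of the slit are $\pm\frac23i|z|^{3/2}$, so $\phi$ has no continuous extension to $\bar\Omega$.

\subsection{Degeneration at the boundary}
Let $\Omega=(0,1)^2$ with the Euclidean metric, and let $u=x_1-x_1^2/2$. Then $|du|=1-x_1$ is less than $1$ in $\Omega$, but not on $\bar\Omega$. Here $\phi=\big(\int_0^{x_1}\sqrt{2r-r^2}\,dr,\;x_2\big)$, and \eqref{e:boundary} fails for every $\theta>1/2$.

\end{document}
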